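\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\im}{\operatorname{Im}}

\title[Images of Locally Finite Derivations]
{An Elementary Proof that Images of Locally Finite Derivations
in Two Variables are Mathieu Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of van den Essen, Wright and Zhao that, in characteristic zero, locally finite derivations of $k[x,y]$ have Mathieu subspaces as their images. The proof uses neither normal forms of derivations nor Newton polytopes. It includes a brief algebraic proof of the one-variable Duistermaat--van der Kallen theorem.
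\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

The image of a derivation need not be an ideal. Van den Essen, Wright and Zhao \cite[Theorem 3.1]{EWZ} proved that for a locally finite derivation of a polynomial algebra in two variables it is at least a Mathieu subspace, a notion due to Zhao \cite{Z1}. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{EWZ}, which is the only earlier one known to us, depends on two substantial results. One is the classification of the locally finite derivations of the plane up to conjugation \cite[Corollary 4.7]{E1}. The other is a theorem on Newton polytopes which contains the theorem of Duistermaat and van der Kallen \cite{DK} on constant terms of powers. We replace the classification by a count of transcendence degrees and a divisibility argument. Of the second result only the one-variable theorem of \cite{DK} is then needed, and we deduce it from the fact that $1/w$ is not integral over a polynomial ring in $w$. Nothing beyond basic algebra is assumed, and the references serve only to give credit.

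Throughout, $k$ denotes a field of characteristic zero and $A:=k[x,y]$.

The paper is organized as follows. Section \ref{S2} contains the definitions and the lemma on constant terms. In Section \ref{S3} we prove the main result, Theorem \ref{Main}. In Section \ref{S4} we observe that the same proof covers other factorial domains, and we explain why constant terms must enter.

\section{\bf Preliminaries}\label{S2}

We begin with the two notions that occur in the theorem.

\begin{defi}
Let $R$ be a commutative $k$-algebra. A $k$-subspace $M\subseteq R$ is called a Mathieu subspace if, for all $f,g\in R$ such that $f^m\in M$ for every $m\ge1$, one has $gf^m\in M$ for all large $m$. A $k$-derivation $D$ of $R$ is called locally finite if every element of $R$ lies in a finite dimensional $D$-stable subspace.
\end{defi}

In particular, ideals are Mathieu subspaces. The other Mathieu subspaces in this paper come from the next lemma, which is the one-variable case of the theorem in \cite{DK}.

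\begin{lemma}\label{CT}
Let $K$ be a field of characteristic zero and $F\in K[t,t^{-1}]$. If $F^m$ has constant term zero for every $m\ge1$, then $F\in tK[t]$ or $F\in t^{-1}K[t^{-1}]$.
\end{lemma}

\begin{proof}
Suppose not. Since $F$ itself has no constant term, we have $F=\sum_{i=-r}^{n}a_it^i$ with $r,n\ge1$ and $a_{-r}a_n\ne0$. In the ring $K[t,t^{-1}][[z]]$ the hypothesis allows us to write
\[
\log(1-zF)=-\sum_{m\ge1}\frac{z^mF^m}{m}=L_++L_-,
\]
where $L_+$ involves only positive powers of $t$, $L_-$ involves only negative powers of $t$, and both are divisible by $z$. Put
\begin{align*}
P&:=t^r\exp(L_-)=t^r(1-zF)\exp(-L_+),\\
Q&:=\exp(L_+)=(1-zF)\exp(-L_-).
\end{align*}
The first expression for $P$ is $t^r$ plus terms of lower degree in $t$. The second is $-a_{-r}z$ plus terms of positive degree in $t$. So $P$ is a monic polynomial in $K[[z]][t]$ with constant term $-a_{-r}z$. In the same way, the two expressions for $Q$ show that it involves only $t^0,\dots,t^n$, so $Q\in K[[z]][t]$.

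Let $w:=1/z$. Since $PQ=t^r(1-zF)$, every root of $P$ in an algebraic closure of $K((z))$ is a root of
\[
t^rF-wt^r\in K[w][t].
\]
As $n\ge1$, this polynomial has leading coefficient $a_n\in K^*$. Hence the roots of $P$ are integral over $K[w]$, and so is their product $\pm a_{-r}/w$. This is impossible, because $K[w]$ is integrally closed in $K(w)$.
\end{proof}

Splitting the logarithm in this way is the formal Wiener--Hopf factorization, as used by Gessel \cite{G}. The resulting relation between constant terms and a product of roots is familiar in lattice path enumeration (see \cite{BF}). The idea of comparing the roots of $F(t)=w$ at $w=\infty$ and at $w=0$ goes back to \cite{DK}. It was made algebraic by Monsky, whose method is presented in \cite[Section 5]{ES} by means of Puiseux series, partial fractions and two valuations. In the proof above, the factorization and the integrality argument take the place of these tools.

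\section{\bf Images of Locally Finite Derivations}\label{S3}

Our goal in this section is the following theorem of \cite{EWZ}.

\begin{theo}\label{Main}
If $D$ is a locally finite $k$-derivation of $A$, then $\im D$ is a Mathieu subspace of $A$.
\end{theo}

Fix such a $D$. Until the last proof of this section we assume that $k$ is algebraically closed. Then, in any domain containing $k$, the elements outside $k$ are transcendental over $k$.

We first recall a standard decomposition (see \cite[Section 1.3]{E2} and \cite[Section 3]{Z2}). For $\lambda\in k$, let $A_\lambda$ be the set of elements killed by some power of $D-\lambda$, and call $\lambda$ a \emph{weight} if $A_\lambda\ne0$. Local finiteness gives $A=\bigoplus_\lambda A_\lambda$. The Leibniz formula
\[
(D-\lambda-\mu)^n(ab)=\sum_{i=0}^n\binom ni\,(D-\lambda)^i(a)\,(D-\mu)^{n-i}(b)
\]
gives $A_\lambda A_\mu\subseteq A_{\lambda+\mu}$. For $\lambda\ne0$ the map $D$ is bijective on $A_\lambda$, being a nonzero scalar plus a locally nilpotent map. Therefore
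\begin{equation}\label{Image}
\im D=D(A_0)\oplus M,\qquad\text{where } M:=\bigoplus_{\lambda\ne0}A_\lambda .
\end{equation}

We will show that $M$ is always a Mathieu subspace, and that $\im D$ is a principal ideal whenever it differs from $M$. Both steps use the fact that any three elements of $A$ are algebraically dependent over $k$.

\begin{propo}\label{P1}
$M$ is a Mathieu subspace of $A$.
\end{propo}

\begin{proof}
Suppose first that $A_0=k$. Let $u\in A_\lambda$ and $v\in A_{-\lambda}$ with $\lambda\ne0$. If $uv\ne0$, then $uv\in k^*$, so $u$ is a unit and lies in $k^*\subseteq A_0$, a contradiction. Thus $A_\lambda A_{-\lambda}=0$ for all $\lambda\ne0$, and $M$ is an ideal.

Now suppose that there is an $a\in A_0\setminus k$. Then any two weights $\lambda,\mu$ are linearly dependent over $\bQ$. For otherwise, take nonzero $u\in A_\lambda$ and $v\in A_\mu$. The spaces $k[a]u^iv^j$ lie in distinct summands $A_{i\lambda+j\mu}$, so $a,u,v$ are algebraically independent, which is impossible.

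Let $f,g\in A$ with $f^m\in M$ for all $m\ge1$. By the previous paragraph, the finitely many weights occurring in $f$ and $g$ lie in $\bZ\lambda$ for some $\lambda\ne0$. Write $f=\sum_i f_i$ and $g=\sum_i g_i$ with $f_i,g_i\in A_{i\lambda}$, and put
\[
F:=\sum_i f_it^i\in K[t,t^{-1}],
\]
where $K$ is the field of fractions of $A$. The constant term of $F^m$ is the component of $f^m$ in $A_0$, which is zero. By Lemma \ref{CT} we may assume, after replacing $\lambda$ by $-\lambda$ if necessary, that $f_i=0$ for all $i\le0$. Choose $N\ge 0$ such that $g_i=0$ for all $i<-N$. Then for $m>N$ we have
\[
gf^m\in\bigoplus_{i\ge m-N}A_{i\lambda}\subseteq M. \qedhere
\]
\end{proof}

When $D$ is locally nilpotent, the next proposition is a consequence of Rentschler's theorem \cite{R}. We prove it directly, by the classical technique of minimal local slices (see \cite{F}).

\begin{propo}\label{P2}
If $D(A_0)\ne0$, then $\im D$ is a principal ideal of $A$.
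\end{propo}

\begin{proof}
Let $B:=\ker D\subseteq A_0$. For $0\ne a\in A_0$, let $\nu(a)$ be the largest $n$ with $D^na\ne0$. Since $D(A_0)\ne0$, there are elements $s\in A_0$ with $\nu(s)=1$. Choose one for which $c:=Ds\in B\setminus\{0\}$ has the fewest prime factors in $A$, counted with multiplicity. We will show that $\im D=cA$.

For $b_i\in B$ we have $D(\sum b_is^i)=c\sum ib_is^{i-1}$. Hence $D(B[s])=cB[s]$. Also $D^n(\sum_{i\le n}b_is^i)=n!\,c^nb_n$, so $s$ is transcendental over $B$. If $\nu(a)=n$, then $D^na\in B$, and $n!\,c^na-(D^na)s^n$ is killed by $D^n$. By induction on $\nu(a)$ it follows that
\begin{equation}\label{Loc}
\text{for each $a\in A_0$ there is an $N\ge0$ with $c^Na\in B[s]$.}
\end{equation}
If $c\in k$, this gives $A_0=B[s]=D(A_0)$, and so $\im D=A$ by Eq.\,(\ref{Image}).

Assume now that $c\notin k$, so that $c,s\in A_0$ are algebraically independent. Then $A=A_0$. Indeed, a nonzero $u\in A_\lambda$ with $\lambda\ne0$ would be transcendental over $A_0$, since the spaces $A_0u^i$ lie in distinct summands, and $c,s,u$ would be algebraically independent. By the Leibniz formula, $\nu(ab)=\nu(a)+\nu(b)$ for all nonzero $a,b\in A$. So every divisor of a nonzero element of $B$ lies in $B$.

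Let $p$ be a prime factor of $c$, so that $p\in B$, and denote classes in the domain $A/pA$ by a bar. We make two observations.

(i) \emph{$\bar b\in k$ for every $b\in B$.} The elements $p,b$ are algebraically dependent, since otherwise $p,b,s$ would be independent. Take $0\ne G\in k[X,Y]$ with $G(p,b)=0$. After dividing $G$ by a power of $X$, we have $G(0,Y)\ne0$. Since $G(0,\bar b)=0$, we get $\bar b\in k$.

(ii) \emph{$\bar s$ is transcendental over $k$.} Otherwise $s=\alpha+ps'$ with $\alpha\in k$ and $s'\in A$. Then $Ds'=c/p\in B\setminus\{0\}$, contrary to the choice of $s$.

Now suppose that $a\in A$ and $pa=\sum b_is^i$ with all $b_i\in B$. Then $\sum\bar b_i\bar s^{\,i}=0$, so by (i) and (ii) each $b_i$ is divisible by $p$. The quotients $b_i/p$ lie in $B$, and hence $a\in B[s]$. We may therefore cancel the prime factors of $c^N$ in (\ref{Loc}) one at a time. This gives $A=B[s]$, whence $\im D=cA$.
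\end{proof}

We now return to an arbitrary field $k$ of characteristic zero.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $k'$ be an algebraic closure of $k$, and let $D'$ be the $k'$-linear extension of $D$ to $k'[x,y]$. It is again a locally finite derivation. By Eq.\,(\ref{Image}) and Propositions \ref{P1} and \ref{P2}, $\im D'$ is a Mathieu subspace of $k'[x,y]$. Hence $A\cap\im D'$ is a Mathieu subspace of $A$. Since $\im D'=k'\otimes_k\im D$, this intersection is $\im D$.
\end{proof}

\section{\bf Connections with Other Algebras}\label{S4}

In the previous section the variables $x$ and $y$ played no role. Over an algebraically closed field we used only unique factorization, the absence of nonconstant units and the bound on the transcendence degree. So we have also proved the following.

\begin{theo}
Let $k$ be algebraically closed, and let $R$ be a $k$-algebra which is a unique factorization domain of transcendence degree at most two with $R^*=k^*$. Then every locally finite $k$-derivation of $R$ has a Mathieu subspace as its image.
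\end{theo}

Finally, any proof of Theorem \ref{Main} also proves a statement about constant terms. To see this, take $D=x\partial_x-y\partial_y$, whose image is spanned by the monomials $x^iy^j$ with $i\ne j$. Given $F,G\in k[t,t^{-1}]$, choose $N$ so large that $f:=(xy)^NF(x/y)$ and $g:=(xy)^NG(x/y)$ lie in $A$. Then $f^m$ (respectively $gf^m$) lies in $\im D$ exactly when $F^m$ (respectively $GF^m$) has no constant term. So Theorem \ref{Main} implies that the Laurent polynomials without constant term form a Mathieu subspace of $k[t,t^{-1}]$. This is the one-variable Duistermaat--van der Kallen theorem in its Mathieu subspace form.

\end{document}
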